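\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{Beyond the Trivial Bound of Entropic Uncertainty Relations:\\
The Optimal Length of Source-Independent Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropic uncertainty relations limit what an adversary knows about the output
of a quantum random number generator. Bae showed that the standard relation
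certifies nothing for the two measurements of a quantum walk-based generator,
because their overlap is one. We determine how much these measurements do
certify. From $N$ untrusted signals, with security error $e^{-L}$ and
$1\ll L\ll N$, the optimal output length in the absence of noise is
$NH-(1+o(1))\sqrt{2HNL\ln(N/L)}$, where $H$ is the Shannon entropy of the
walker's position. For arbitrary measurements and a noisy source of full rank
it is $NR-(3+o(1))(RVLN^2/2)^{1/3}$, where $R$ and $V$ are single-signal
quantities and $V$ is assumed positive. A weighted uncertainty relation attains
these lengths against coherent attacks, and a converse shows that adaptive
protocols do no better. We also compute the effective overlap of the walk
measurements, answering a question of Bae, and find their exact noise threshold.
\end{abstract}

\section{Introduction}

Deutsch \cite{Deutsch} and Maassen and Uffink \cite{MU} expressed the
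uncertainty principle as a lower bound on the sum of two entropies. Their
relation was later extended to positive operator-valued measures (POVMs)
\cite{KP} and to observers with quantum memory \cite{Berta}. The form used in
cryptography, the \emph{standard relation}, is due to Tomamichel and Renner
\cite{TR}. For POVMs $\cX=\{X_x\}$ and $\cZ=\{Z_z\}$ it reads
\begin{equation}\label{eq:standard}
H_\infty^{\epsilon}(Z|E)+H_{\max}^{\epsilon}(X|B)\ge-\ln c,\qquad
c=\max_{x,z}\big\|\sqrt{X_x}\sqrt{Z_z}\big\|^2 .
\end{equation}

In source-independent quantum random number generation (QRNG) \cite{Vallone},
Alice trusts her measurements, while Eve may control the source. Alice tests
some of the $N$ signals with $\cX$, measures the others with $\cZ$, and hashes
the outcomes. An uncertainty relation tells her how long the output may be.

Bae and Krawec \cite{BK} gave such a protocol for quantum walks (QW). The test
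asks only whether the signal is the expected walk state, and the raw string
consists of the walker's positions. They observed that $c=1$ for this pair.
Bae \cite{Bae} proved this in detail and asked whether the effective overlap of
\cite{TH} is also trivial, which POVMs have the same defect, and what should
replace Eq.~\eqref{eq:standard}.

Several nontrivial bounds are available. The sampling-based relation of
\cite{BK} and the state-dependent relation of Coles and Piani \cite{CP} both
give, for a noiseless source, the min-entropy of the position per signal.
Entropy accumulation \cite{DF}, quantum probability estimation \cite{ZFK} and
weighted R\'enyi entropies \cite{FKRV,AT} are general methods that reach the
optimal asymptotic rate, and finite-size bounds continue to be improved
\cite{TRT}. These are lower bounds on the output length. They do not say how
much of the finite-size loss is unavoidable. Matching second-order bounds
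exist when the source state is known \cite{THay,SGC}. For key distribution,
Khatri et al.\ \cite{KKGW} treat the distillation step to second order and pose
the inclusion of parameter estimation as an open problem, and Hayashi
\cite{Hayashi} optimizes the basis ratio within a security analysis of BB84.
We know of no earlier matching second-order converse for an untrusted source
that accounts for the cost of testing.

This paper makes three contributions. First, Theorem~\ref{thm:overlap}
identifies the POVMs with trivial overlap and computes the effective overlap of
the walk POVMs. Secondly, Theorem~\ref{thm:weighted} gives a weighted relation
with the best constant for every number of signals. It rests on the
multiplicativity theorem of \cite{DJKR} and is close to the methods of
\cite{ZFK,FKRV,AT}. For the walk it yields an explicit bound that improves on
\cite{BK,CP} and is positive whenever the statistics certify any randomness.
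Thirdly, our principal result, Theorem~\ref{thm:main}, gives the optimal output
length to second order, with the exact constant, as the security error tends to
zero subexponentially.

\section{Preliminaries}

\subsection{Notation and Definitions}

Spaces are finite-dimensional, and a POVM has finitely many elements, none of
them zero. Logarithms are natural, so a string of $k$ bits has length
$\ell=k\ln2$. We write $h$, $H$ and $S$ for the binary, Shannon and von Neumann
entropies.

For a state $\rho$ of one signal $A$, put $a_\rho(x)=\tr\rho X_x$ and
$q_\rho(z)=\tr\rho Z_z$. Expectations under these distributions are written
$\E_\rho$. Measuring $\cZ$ on $\rho_{AE}$ leaves Eve with the operators
$\rho_z=\tr_A(Z_z\rho_{AE})$. We write $\sH(\rho)$ for $H(Z|E)$ when $E$
purifies $\rho$. This function is continuous and nonnegative. It is convex,
because a purification of a mixture lets Eve learn the component and hold a
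purification of it. For projective $\cZ$,
\begin{equation}\label{eq:coherence}
\sH(\rho)=S\Big(\sum_zZ_z\rho Z_z\Big)-S(\rho).
\end{equation}

Throughout, $1<\alpha<\infty$ and $s=1-1/\alpha$. For positive semidefinite
operators $\omega_z$ on $E$ define
\[
\cN_\alpha(\{\omega_z\})=\inf_{\sigma}
\Big(\sum_z\tr\big(\sigma^{-s/2}\omega_z\sigma^{-s/2}\big)^\alpha\Big)^{1/\alpha},
\]
where $\sigma$ ranges over positive definite states. Then
$\cN_\alpha(\{\rho_z\})=e^{-sH_\alpha(Z|E)}$, with $H_\alpha$ the sandwiched
R\'enyi conditional entropy. The quantity $\cN_\alpha$ is homogeneous of degree
one and monotone in the $\omega_z$. It does not increase when part of $E$ is
discarded \cite{Book}.

We use Dupuis' privacy amplification theorem \cite{Dupuis}. Let $\alpha\le2$,
and hash $z$ to a string $K$ of length $\ell$ with a random function whose
collision probabilities equal $e^{-\ell}$. On average over the function,
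\begin{equation}\label{eq:PA}
\tfrac12\big\|\omega_{KE}-e^{-\ell}I_K\otimes\omega_E\big\|_1
\le e^{s\ell}\,\cN_\alpha(\{\omega_z\}).
\end{equation}
By homogeneity, $\omega$ need not be normalized.

\subsection{Operator and Schatten Norms}

We write $\|\cdot\|$ for the operator norm and
$\|Y\|_\alpha=(\tr|Y|^\alpha)^{1/\alpha}$. The norm dual to $\|\cdot\|_\alpha$
is $\|\cdot\|_{1/s}$. For a completely positive map $\Psi$, the norm
$\|\Psi\|_{\alpha\to\alpha}=\max_Y\|\Psi(Y)\|_\alpha/\|Y\|_\alpha$ is attained
at some $Y\ge0$, and \cite{DJKR}
\begin{equation}\label{eq:mult}
\|\Psi^{\otimes n}\|_{\alpha\to\alpha}=\|\Psi\|_{\alpha\to\alpha}^n .
\end{equation}
For $A,B\ge0$ we also use the Araki--Lieb--Thirring inequality \cite{Araki} and
the inequality of Audenaert et al.\ \cite{Aud}:
\begin{align}
\tr(B^{1/2}AB^{1/2})^r&\le\tr A^rB^r &&(r\ge1),\label{eq:ALT}\\
\tr A(I-\Pi)+\tr B\Pi&\le\tr A^{1-\theta}B^{\theta} &&(0<\theta<1).\label{eq:Aud}
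\end{align}
In Eq.~\eqref{eq:Aud}, $\Pi$ projects onto the positive eigenspaces of $A-B$.

\subsection{Entropic Uncertainty Relations}

Tomamichel and H\"anggi \cite{TH} proved $H(X|B)+H(Z|E)\ge-\ln c^*$ for the
following state-dependent constant.

\begin{definition}\label{def:eff}
The \emph{effective overlap} of POVMs $\{M_x\}$ and $\{N_y\}$ in the state
$\rho$ is
\[
c^*=\inf\sum_k\tr(P_kU\rho U^\dagger)\,
\max_x\Big\|\sum_yN_y^kM_x^kN_y^k\Big\| .
\]
Here $M_x^k=P_kM'_xP_k$ and $N_y^k=P_kN'_yP_k$. The infimum is over isometries
$U$, POVMs $\{M'_x\}$, $\{N'_y\}$ and projective measurements $\{P_k\}$ with
$\sum_kU^\dagger M_x^kU=M_x$ and $\sum_kU^\dagger N_y^kU=N_y$.
\end{definition}

Coles and Piani \cite{CP} instead average over the test outcome:
\begin{equation}\label{eq:CP}
H(X|B)+H(Z|E)\ge-\sum_xa_\rho(x)\ln\Big\|\sum_zZ_zX_xZ_z\Big\| .
\end{equation}

\subsection{Quantum Walk-based QRNG with POVMs}

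A walker on a cycle of $P$ sites has state space
$\mathbb C^2\otimes\mathbb C^P$. One step applies a Hadamard gate to the coin
and then moves the walker by $+1$ or $-1$ according to the coin. Let $\ket w$
be the state reached from $\ket{0,0}$ after $T$ steps. The \emph{walk POVMs}
of \cite{BK,Bae} are
\[
\cX=\cW=\{W_0,W_1\}=\{\proj w,\ I-\proj w\},\qquad
\cZ=\{I\otimes\proj z\}_{z=0}^{P-1}.
\]
Our proofs apply to any unit vector $\ket w$. Put $p_z=\langle w|Z_z\ket w$ and
$\gamma=\max_zp_z$. Let $d$ be the number of nonzero $p_z$, and let $p_{\min}$
be the smallest of them. We assume $d\ge2$. The \emph{noise} of a state is
$Q=\tr\rho W_1$.

For $Q\le1-1/(2P)$, the sampling-based relation of \cite{BK,Bae} and
Eq.~\eqref{eq:CP} give the asymptotic rates
\begin{equation}\label{eq:old}
r_{\rm samp}=r_{\rm CP}-Q\ln(2P-1),\qquad
r_{\rm CP}=(1-Q)\ln\frac1\gamma-h(Q).
\end{equation}

\subsubsection{The Protocols}

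\begin{definition}\label{def:protocol}
A \emph{protocol} uses a finite random seed that is independent of the source.
It measures $N$ signals in turn, each with $\cX$ (a test) or with $\cZ$. The
choice may depend on the seed and on all earlier outcomes. As a function of the
seed and all outcomes, it then aborts or outputs a string $K$ of a fixed length
$\ell$. The seed, the set $\cT$ of tests and the test outcomes form a record
$C$, which Eve receives at the end.

The protocol is \emph{$\eps$-secure} if, for every source state $\rho_{A^NE}$,
the unnormalized state $\omega$ on acceptance satisfies
\[
\tfrac12\|\omega_{KCE}-e^{-\ell}I_K\otimes\omega_{CE}\|_1\le\eps .
\]
Fix an honest state $\rho_0$ and $\eta\in(0,1)$. We write $\ell^*(N,\eps)$ for
the largest length of an $\eps$-secure protocol that accepts
$\rho_0^{\otimes N}$ with probability at least $1-\eta$.
\end{definition}

We put $L=\ln(1/\eps)$. As in \cite{Bae}, the seed is not subtracted from the
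length.

\section{Main Result}

We first show how little the overlaps can certify for the walk. We then replace
them by a weighted overlap, and prove that the resulting protocols are optimal
to second order.

\subsection{Exact Value of Overlaps}

Let $\ket{e_z}=Z_z\ket w/\sqrt{p_z}$ for $p_z>0$. Let $\cK$ be the span of these
vectors and $\Pi_\cK$ the projector onto it.

\begin{theorem}\label{thm:overlap}
(a) Two POVMs have $c=1$ if and only if some unit vector is fixed by an element
of each. In that case $H(X|B)+H(Z|E)$ has no positive state-independent lower
bound. The walk POVMs have such a vector.

(b) For the walk POVMs, taken in either order, and for every state $\rho$,
\[
c^*=1-p_{\min}\tr(\rho\,\Pi_\cK).
\]
In particular, $-\ln c^*\le\ln\frac d{d-1}$.
\end{theorem}

\begin{proof}
(a) A positive contraction that preserves the norm of a vector fixes it. Hence
a unit vector $\psi$ has $\|\sqrt{X_x}\sqrt{Z_z}\psi\|=1$ exactly when
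$Z_z\psi=X_x\psi=\psi$. Both entropies vanish on such a vector. For the walk,
the range of $Z_z$ has dimension two, so it contains a unit vector orthogonal to
$w$. This vector is fixed by $Z_z$ and $W_1$.

(b) Both measurements are projective and commute with $\Pi_\cK$. Put
$O_x=\sum_yN_yM_xN_y$. In the order $(\cW,\cZ)$ we have
$O_0=\sum_zp_z\proj{e_z}$ and $O_1=I-O_0$. In the other order
$O_z=p_zW_0+W_1Z_zW_1$. This equals $Z_z$ on $\cK^\perp$. On $\cK$ it vanishes if
$p_z=0$, and otherwise its nonzero eigenvalues are $p_z$ and $1-p_z$. Thus, in
both orders, the largest eigenvalue of the $O_x$ on $\cK$ is $1-p_{\min}$, and
$\cK^\perp$ is spanned by vectors that are each fixed by some $O_x$. The choice
$U=I$, $\{P_k\}=\{\Pi_\cK,I-\Pi_\cK\}$ therefore gives the stated value.

Now take any choice allowed in Definition~\ref{def:eff} and put $U_k=P_kU$. For
$\psi$ in the range of $M_x$,
\[
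\sum_k\langle U_k\psi,M_x^kU_k\psi\rangle=\|\psi\|^2=\sum_k\|U_k\psi\|^2 ,
\]
so $M_x^kU_k\psi=U_k\psi$. For $\psi$ in the kernel of $M_x$ the first sum is
zero, so $M_x^kU_k\psi=0$. Hence $M_x^kU_k=U_kM_x$, and likewise
$N_y^kU_k=U_kN_y$. It follows that $F_k=U_k^\dagger U_k$ commutes with $W_0$ and
with every $Z_z$. So $F_kw=r_kw$ for some $r_k\ge0$, and then $F_ke_z=r_ke_z$.
We may write $F_k=r_k\Pi_\cK+F_k^\perp$ with $F_k^\perp\ge0$ supported on
$\cK^\perp$.

Put $t_k=\max_x\|\sum_yN_y^kM_x^kN_y^k\|$. Since
$\sum_yN_y^kM_x^kN_y^kU_k=U_kO_x$, we have $t_k\ge1-p_{\min}$ if $r_k>0$, and
$t_k\ge1$ if $F_k^\perp\ne0$. As $\sum_kF_k=I$,
\[
\sum_kt_k\tr\rho F_k\ge(1-p_{\min})\tr\rho\Pi_\cK+\tr\rho(I-\Pi_\cK).
\]
The last claim follows from $p_{\min}\le1/d$.
\end{proof}

The effective overlap is therefore less than one on the honest state, but its
bound tends to zero as the walker spreads.

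\subsection{The Weighted Relation}

Let $\cX$ and $\cZ$ be arbitrary POVMs. Choose weights $u_x>0$ and $v_z>0$, and
put $G=\sum_xu_xX_x$. The \emph{weighted overlap} is
\[
c_\alpha(u,v)=\|\Psi\|_{\alpha\to\alpha},\qquad
\Psi(Y)=\bigoplus_zv_z\,Z_z^{1/2}G^{-1/2}\,Y\,G^{-1/2}Z_z^{1/2}.
\]
For a string $\mathbf z$ we write $v_{\mathbf z}=\prod_iv_{z_i}$.

\begin{theorem}\label{thm:weighted}
For every $n$ and every $\rho_{A^nE}\ge0$,
\begin{equation}\label{eq:weighted}
\cN_\alpha(\{v_{\mathbf z}\rho_{\mathbf z}\})
\le c_\alpha(u,v)^n\,\tr\big(\rho_{A^n}G^{\otimes n}\big).
\end{equation}
For every $n$, some pure state attains equality.
\end{theorem}

For $v=1$ and a normalized state, this reads
$H_\alpha(Z^n|E)+\frac1s\ln\E\prod_iu_{x_i}\ge-\frac ns\ln c_\alpha$. The second
term takes the place of the max-entropy in Eq.~\eqref{eq:standard}. It can
distinguish a test that always passes from one that always fails, which an
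entropy cannot.

\begin{proof}
Enlarging $E$, we may assume $\rho=\proj\psi$. Put
$\phi=(G^{\otimes n})^{1/2}\psi$ and scale so that $\|\phi\|=1$. Let $\phi_A$
and $\phi_E$ be its marginals, and put
\[
\Theta=\Psi^{\otimes n},\qquad\kappa=c_\alpha(u,v)^n,\qquad
Y_\sigma=\tr_E\big(\sigma^{-s/2}\proj\phi\sigma^{-s/2}\big).
\]
The two marginals of the vector
$\sqrt{v_{\mathbf z}}\,(Z_{\mathbf z}^{1/2}\otimes\sigma^{-s/2})\psi$ are
$v_{\mathbf z}\sigma^{-s/2}\rho_{\mathbf z}\sigma^{-s/2}$ and the block of
$\Theta(Y_\sigma)$ indexed by $\mathbf z$. They have the same nonzero
eigenvalues. So the left side of Eq.~\eqref{eq:weighted} equals
$\inf_\sigma\|\Theta(Y_\sigma)\|_\alpha$.

Let $\sigma$ tend to $\phi_E$ through mixtures of $\phi_E$ with the maximally
mixed state. Then $Y_\sigma\to\phi_A^{1/\alpha}$, which has $\alpha$-norm one.
Eq.~\eqref{eq:mult} gives the inequality.

For equality, take $Y\ge0$ with $\|Y\|_\alpha=1$ and
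$\|\Theta(Y)\|_\alpha=\kappa$. The operator $B=(\Theta(Y)/\kappa)^{\alpha-1}$
satisfies $\|B\|_{1/s}=1$, $\|\Theta^*(B)\|_{1/s}\le\kappa$ and
$\tr\Theta^*(B)Y=\kappa$. The equality case of H\"older's inequality gives
$\Theta^*(B)=\kappa Y^{\alpha-1}$. Choose $\phi$ with $\phi_A=Y^\alpha$. For
every $\sigma$,
\[
\|\Theta(Y_\sigma)\|_\alpha\ge\tr B\,\Theta(Y_\sigma)
=\kappa\langle\phi|\phi_A^s\otimes\sigma^{-s}\ket\phi
=\kappa\tr\phi_E^{1+s}\sigma^{-s}\ge\kappa .
\]
The last step is the nonnegativity of the Petz R\'enyi divergence.
\end{proof}

\begin{corollary}\label{cor:walk}
For the walk POVMs and $\lambda\ge0$, put
$b_\lambda(z)=-\ln\big(p_z+(1-p_z)e^{-\lambda}\big)$. The weights
$u=(1,e^{s\lambda})$ and $v_z=e^{sb_\lambda(z)}$ satisfy $c_\alpha(u,v)\le1$.
Every state with noise $Q$ and position distribution $q$ satisfies
\begin{equation}\label{eq:explicit}
H(Z|E)\ge r(q,Q):=\sup_{\lambda\ge0}\Big[\sum_zq_zb_\lambda(z)-\lambda Q\Big].
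\end{equation}
If $Q<1-\sum_zp_zq_z$, then $r(q,Q)>0$. Otherwise some state with the same $q$
and $Q$ has $\sH=0$.
\end{corollary}

\begin{proof}
We bound the $1/s\to1/s$ norm of the adjoint $\Psi^*$. On a positive input with
diagonal blocks $B_z$ it gives $G^{-1/2}DG^{-1/2}$, where
$D=\sum_zv_zZ_zB_zZ_z$. By Eq.~\eqref{eq:ALT},
\[
\tr(G^{-1/2}DG^{-1/2})^{1/s}\le\tr G^{-1/s}D^{1/s}
\le\max_z\big(v_z^{1/s}\|Z_zG^{-1/s}Z_z\|\big)\sum_z\tr B_z^{1/s}.
\]
Here $G^{-1/s}=W_0+e^{-\lambda}W_1$, so
$\|Z_zG^{-1/s}Z_z\|=e^{-b_\lambda(z)}$. Thus $c_\alpha\le1$.

The quantity $\frac1s\ln\cN_\alpha(\{v_z\rho_z\})$ is the infimum over $\sigma$
of the sandwiched divergence of $\rho_{ZE}$ from
$\sum_ze^{-b_\lambda(z)}\proj z\otimes\sigma$. That divergence is at least the
relative entropy \cite{Book}. So Theorem~\ref{thm:weighted} with $n=1$ gives
\[
\sum_zq_zb_\lambda(z)-H(Z|E)\le\tfrac1s\ln(1-Q+Qe^{s\lambda}).
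\]
Letting $s\to0$ proves Eq.~\eqref{eq:explicit}.

At $\lambda=0$ the bracket in Eq.~\eqref{eq:explicit} vanishes and has
derivative $1-\sum_zp_zq_z-Q$. If this is positive, then $r>0$. If not, write
$1-Q=\beta\sum_zp_zq_z$ with $\beta\in[0,1]$. Choose unit vectors $f_z$ in the
two-dimensional ranges of the $Z_z$ with $|\langle w,f_z\rangle|^2=\beta p_z$.
The state $\sum_zq_z\proj{f_z}$ has the given statistics, and $\sH=0$ by
Eq.~\eqref{eq:coherence}.
\end{proof}

The next corollary turns the relation into a protocol. Accepting according to a
product of weights is the idea of probability estimation \cite{ZFK}.

\begin{corollary}\label{cor:secure}
Let $\alpha\le2$ and $c_\alpha(u,v)\le1$. Let $\tau\in(0,1)$ and
$\varphi_x\ge0$ satisfy $\tau\varphi_x+(1-\tau)u_x=1$ for all $x$. Test each
signal independently with probability $\tau$, and compute the score
\[
\Sigma=\frac1s\Big(\sum_{i\in\cT}\ln\varphi_{x_i}
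+\sum_{i\notin\cT}\ln v_{z_i}\Big).
\]
Accept if $\Sigma\ge\ell+L/s$, and then hash $\mathbf z$ to length $\ell$. This
protocol is $\eps$-secure for every $N$.
\end{corollary}

\begin{proof}
Fix $\cT$ and the test outcomes $\mathbf x$. Let $\rho^{\cT,\mathbf x}$ be the
unnormalized state of the other signals and $E$. The indicator of acceptance is
at most $\eps e^{-s\ell}\varphi_{\mathbf x}v_{\mathbf z}$. By
Eqs.~\eqref{eq:PA} and \eqref{eq:weighted}, this branch contributes at most
$\eps\varphi_{\mathbf x}\tr(\rho^{\cT,\mathbf x}G^{\otimes(N-|\cT|)})$ to the
trace distance. Summing over $\mathbf x$ and averaging over $\cT$ gives
\[
\eps\tr\Big[\rho_{A^N}\Big(\sum_x(\tau\varphi_x+(1-\tau)u_x)X_x\Big)^{\otimes N}\Big]
=\eps .\qedhere
\]
\end{proof}

\subsection{The Optimal Length}

Write $a_0$, $q_0$ and $\E_0$ for the statistics of the honest state $\rho_0$.
Define
\[
R=\min\{\sH(\rho):a_\rho=a_0,\ q_\rho=q_0\},
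\]
and let $\rho_*$ be a minimizer. If $\rho_0$ is positive definite, put
\[
\chi(\rho)=\Big(\sum_x\frac{(a_\rho(x)-a_0(x))^2}{a_0(x)}\Big)^{1/2},
\]
and let $V\ge0$ be the least number such that
\begin{equation}\label{eq:V}
\sH(\rho)\ge R-\sqrt V\,\chi(\rho)\quad\text{whenever }q_\rho=q_0 .
\end{equation}
Thus $\sqrt V$ is the fastest rate at which Eve can lower the entropy by
disturbing only the test statistics. If $\cZ$ is projective and $R>0$, then
$V>0$, because $\sum_zZ_z\rho_0Z_z$ has $\sH=0$.

\begin{theorem}\label{thm:main}
Fix $\eta\in(0,1)$, and let $L\to\infty$ and $N/L\to\infty$. Then
\[
\ell^*(N,\eps)=NR-(1+o(1))\,\Gamma
\]
in each of the following cases.

(a) The POVMs are those of the walk and $\rho_0=\proj w$. Here $R=H(p)$ and
\[
\Gamma=\sqrt{2H(p)\,NL\ln(N/L)} .
\]

(b) The POVMs are arbitrary, $\rho_0$ is positive definite and $V>0$. Here
\[
\Gamma=3\,\big(RVLN^2/2\big)^{1/3}.
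\]
\end{theorem}

The growth of $L$ may be arbitrarily slow. In both cases $R>0$,
$\sqrt{NL}=o(\Gamma)$ and $\Gamma=o(N)$. The proof uses three lemmas. The first
is a standard kind of estimate, based on the distributions of Nussbaum and
Szko{\l}a \cite{NS}.

\begin{lemma}\label{lem:moment}
For every state $\rho_{AE}$, every real function $b$ and $|\theta|\le\frac12$,
\[
\ln\sum_ze^{\theta b(z)}\tr\rho_z^{1+\theta}\rho_E^{-\theta}
\le\theta\big(\E_\rho b-H(Z|E)\big)+C_b\theta^2,
\qquad C_b=2(|\cZ|+1)e^{\max|b|}.
\]
\end{lemma}

\begin{proof}
Let $(\lambda_{zi},f_{zi})$ and $(\mu_j,f'_j)$ be the nonzero eigenvalues and
the eigenvectors of $\rho_z$ and $\rho_E$. Let $\xi=\ln(\lambda_{zi}/\mu_j)$
with probability $\lambda_{zi}|\langle f_{zi},f'_j\rangle|^2$, and put
$\zeta=\xi+b(z)$. The sum in the lemma is $\E e^{\theta\zeta}$, and
$\E\xi=-H(Z|E)$. Since $\rho_z\le\rho_E$, we have
$\E e^\xi=\sum_z\tr\rho_z^2\rho_E^{-1}\le1$. Also $\E e^{-\xi}\le|\cZ|$. Hence
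$2\E e^{|\zeta|}\le C_b$. Take expectations in
\[
e^{\theta\zeta}\le1+\theta\zeta+\tfrac12\theta^2\zeta^2e^{|\zeta|/2}
\le1+\theta\zeta+2\theta^2e^{|\zeta|}
\]
and use $\ln(1+t)\le t$.
\end{proof}

\begin{lemma}\label{lem:dual}
If $\rho_0$ is positive definite, then $V<\infty$. Moreover, there are functions
$g(x)$ and $b(z)$ with $\E_0g=0$, $\E_0g^2\le V$ and $\E_0b=R$ such that
$\sH(\rho)\ge\E_\rho g+\E_\rho b$ for every state $\rho$.
\end{lemma}

\begin{proof}
A convex minimization over states has Lagrange multipliers if its constraints
are affine and are met by a positive definite state
\cite[Theorem 28.2]{Rock}. Applied to the definition of $R$, this gives a
function $g'$ with $\sH(\rho)\ge R+\E_\rho g'-\E_0g'$ whenever $q_\rho=q_0$. By
the Cauchy--Schwarz inequality, $V\le\E_0g'^2$.

The convex function $\sH+\sqrt V\chi$ has minimum $R$ under the constraint
$q_\rho=q_0$. Its multiplier, shifted by a constant, is a function $b$ with
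$\E_0b=R$ and $\sH(\rho)+\sqrt V\chi(\rho)\ge\E_\rho b$ for all $\rho$. Finally,
$\sqrt V\chi(\rho)$ is the maximum of $-\E_\rho g$ over the compact convex set
$\{g:\E_0g=0,\ \E_0g^2\le V\}$. The minimax theorem gives one $g$ that works for
all $\rho$.
\end{proof}

A \emph{transcript} $y$ consists of the seed and all choices and outcomes. Let
$\pi(y)$ be the probability of its seed. For a fixed seed, a protocol is a
decision tree. So, if $f$ and $f'$ are nonnegative functions that each sum to
at most one,
\begin{equation}\label{eq:tree}
\sum_y\pi(y)\prod_{i\in\cT}f(x_i)\prod_{i\notin\cT}f'(z_i)\le1 .
\end{equation}
The last lemma is a strong converse for privacy amplification in the spirit of
\cite{SGC}, here for protocols that adapt and abort. We write $C_0$ for $C_b$
at $b=0$.

\begin{lemma}\label{lem:attack}
Let $L\le N/4$ and $0\le m\le N$. Suppose that an $\eps$-secure protocol has
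\[
\ell\ge(N-m)\sH(\rho)+(C_0+1)\sqrt{NL}.
\]
Then, on $\rho^{\otimes N}$, it accepts with $|\cT|\ge m$ with probability at
most $4\eps$.
\end{lemma}

\begin{proof}
Let Eve purify each signal, and write $\rho'_x$ for her operator after the test
outcome $x$. For a transcript $y$ with record $c=c(y)$ put
\[
\omega_y=\pi(y)\bigotimes_{i\in\cT}\rho'_{x_i}\bigotimes_{i\notin\cT}\rho_{z_i},
\qquad
\sigma_c=\pi(y)\bigotimes_{i\in\cT}\rho'_{x_i}\bigotimes_{i\notin\cT}\rho_E .
\]
Eve's unnormalized state given $y$ is $\omega_y$, and
$\sum_{y:c(y)=c}\omega_y\le\sigma_c$.

Let $\Omega$ be the set of accepted transcripts with $|\cT|\ge m$. Let $\Pi_y$
project onto the positive eigenspaces of $\omega_y-e^{-\ell}\sigma_{c(y)}$. Let
$A_{k,c}$ be the sum of the $\Pi_y$ over all $y\in\Omega$ with output $k$ and
record $c$. On seeing $(k,c)$, a distinguisher applies the test
$\Lambda_{k,c}=A_{k,c}(I+A_{k,c})^{-1}$ to $E$. We have
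$\Lambda_{k,c}\le A_{k,c}$. Since $t/(1+t)$ is operator monotone, also
$\Lambda_{k,c}\ge\Pi_y/2$ for each term $\Pi_y$ of $A_{k,c}$. Comparing the real
and ideal states, and then using Eq.~\eqref{eq:Aud}, gives
\begin{align*}
\eps&\ge\sum_{y\in\Omega}\Big(\tfrac12\tr\omega_y\Pi_y
-e^{-\ell}\tr\sigma_{c(y)}\Pi_y\Big)\\
&\ge\tfrac12\Pr[\Omega]
-e^{-\theta\ell}\sum_{y\in\Omega}\tr\omega_y^{1-\theta}\sigma_{c(y)}^\theta .
\end{align*}
The last trace equals
$\pi(y)\prod_{i\in\cT}a_\rho(x_i)\prod_{i\notin\cT}\tr\rho_{z_i}^{1-\theta}\rho_E^\theta$.
By Lemma~\ref{lem:moment},
$\sum_z\tr\rho_z^{1-\theta}\rho_E^\theta\le M:=e^{\theta\sH(\rho)+C_0\theta^2}$
for $0<\theta\le\frac12$. Since $M\ge1$, Eq.~\eqref{eq:tree} bounds the last sum
by $M^{N-m}$. For $\theta=\sqrt{L/N}$ the hypothesis gives
$e^{-\theta\ell}M^{N-m}\le e^{-L}=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), only $\proj w$ passes the test with certainty, so $R=H(p)$ by
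Eq.~\eqref{eq:coherence}.

We obtain the lower bounds from Corollary~\ref{cor:secure}. On the honest source
the score is a sum of $N$ independent terms. By Chebyshev's inequality, the
protocol accepts with probability at least $1-\eta$ whenever
\begin{equation}\label{eq:length}
\ell\le\E_0\Sigma-\sqrt{\operatorname{Var}_0\Sigma/\eta}-L/s .
\end{equation}
Rounding $\ell$ to a whole number of bits costs less than one.

\medskip\noindent\emph{Lower bound in case (a).} Take
\[
\tau=\frac{\Gamma}{2NR},\qquad\lambda=\tfrac12\ln\frac NL,\qquad
s=\frac1\lambda\ln\frac1{1-\tau},\qquad\varphi=(1,0),
\]
with the weights of Corollary~\ref{cor:walk}. Then $s\to0$ and
$u=(1,1/(1-\tau))$, so Corollary~\ref{cor:secure} applies. Honest tests add
nothing to the score. For $p_z>0$ we have $0\le b_\lambda(z)\le-\ln p_z$ and
$b_\lambda(z)\ge-\ln p_z-e^{-\lambda}/p_z$. Hence
$\operatorname{Var}_0\Sigma=O(N)$ and
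\[
\E_0\Sigma\ge N(1-\tau)R-Nde^{-\lambda}=NR-\Gamma/2-d\sqrt{NL}.
\]
Also $L/s\le L\lambda/\tau=\Gamma/2$. So Eq.~\eqref{eq:length} allows
$\ell=NR-\Gamma-O(\sqrt{NL})$.

\medskip\noindent\emph{Lower bound in case (b).} Take $g$ and $b$ from
Lemma~\ref{lem:dual}, and put
\[
\tau=\frac\Gamma{3NR},\qquad s=\frac{3L}\Gamma,\qquad
u_x=e^{-sg(x)},\qquad v_z=e^{sb(z)-2C_bs^2}.
\]
Both $\tau$ and $s/\tau$ are of order $(L/N)^{1/3}$ and tend to zero.

We check that $c_\alpha(u,v)\le1$. For a pure state $\rho_{AE}$, let $\sigma$
tend to $\rho_E$ in the definition of $\cN_\alpha$. Eq.~\eqref{eq:ALT} and
Lemma~\ref{lem:moment} with $\theta=\alpha-1=\alpha s$ give the first inequality
in
\[
\ln\cN_\alpha(\{v_z\rho_z\})
\le s\big(\E_\rho b-\sH(\rho)\big)+(\alpha-2)C_bs^2
\le-s\E_\rho g\le\ln\tr\rho G .
\]
The second follows from Lemma~\ref{lem:dual}, and the third is Jensen's
inequality. The equality statement of Theorem~\ref{thm:weighted} now gives
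$c_\alpha\le1$.

Put $\varphi_x=1+\delta_x$ with $\delta_x=\frac{1-\tau}\tau(1-e^{-sg(x)})$, as
Corollary~\ref{cor:secure} requires. Then $\delta_x=O(s/\tau)$, so eventually
$\varphi_x>0$. Moreover $\E_0\delta=O(s^2/\tau)$ and
$\E_0\delta^2\le(V+o(1))s^2/\tau^2$. Expanding $\ln(1+\delta_x)$ to second order
yields
\[
\E_0\Sigma\ge NR-N\tau R-(V+o(1))\frac{Ns}{2\tau}-O(Ns),\qquad
\operatorname{Var}_0\Sigma=O(N/\tau).
\]
Each of $N\tau R$, $NsV/(2\tau)$ and $L/s$ equals $\Gamma/3$. The remaining
terms are $Ns=o(\Gamma)$ and $\sqrt{N/\tau}=O(\Gamma/\sqrt L)$. So
Eq.~\eqref{eq:length} allows $\ell=NR-(1+o(1))\Gamma$.

\medskip\noindent\emph{Upper bound.} Put
\[
\Delta(m)=\frac{L\ln(N/L)}{2m}\ \text{ in case (a)},\qquad
\Delta(m)=\sqrt{\frac{2VL}m}\ \text{ in case (b)}.
\]
We will show that Eve can remove about $\Delta(m)$ of entropy per signal from a
protocol that makes $m$ tests. In both cases, the inequality of arithmetic and
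geometric means gives
\begin{equation}\label{eq:AMGM}
mR+N\Delta(m)\ge\Gamma\qquad(m>0).
\end{equation}
Fix an integer $J\ge2$ and put $\theta=1/J$. Consider a protocol as in the
definition of $\ell^*$, and suppose that $\ell\ge NR-(1-\theta)\Gamma$. All
statements below hold once $L$ and $N/L$ are large enough, uniformly in the
protocol.

\emph{Step 1: the number of tests.} The states $\rho_*$ and $\rho_0$ give the
same distribution $\mu_0$ of transcripts. Apply Lemma~\ref{lem:attack} to
$\rho_*$. It shows that acceptance with $|\cT|\ge\Gamma/R$ has
$\mu_0$-probability at most $4\eps$. Divide $[0,\Gamma/R)$ into $J$ equal
intervals. For one of them, $[m',m)$, the event $\Omega$ of acceptance with
$m'\le|\cT|<m$ has $\mu_0(\Omega)\ge\theta(1-\eta)/2$. Here
$m-m'=\theta\Gamma/R$ and $\theta\Gamma/R\le m\le\Gamma/R$, so $L/m\to0$.

\emph{Step 2: the attack.} We construct a state $\rho$ with $q_\rho=q_0$ and
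\begin{equation}\label{eq:attack}
mD\le(1-\theta)L,\qquad R-\sH(\rho)\ge(1-\theta)^2\Delta(m),
\end{equation}
where $D=\frac1\theta\ln\sum_xa_0(x)^{1+\theta}a_\rho(x)^{-\theta}\ge0$.

In case (a), take $\rho=(1-t)\proj w+t\sum_zp_z\proj{e_z}$. It has $q_\rho=p$
and noise $Q=t(1-\sum_zp_z^2)$, and $D=-\ln(1-Q)$. Choose $t$ so that
$mD=(1-\theta)L$. Then
\[
Q=(1-\theta+o(1))L/m,\qquad\ln(1/Q)=(\tfrac12+o(1))\ln(N/L).
\]
By Eq.~\eqref{eq:coherence}, $R-\sH(\rho)=S(\rho)$. First-order perturbation of
a simple eigenvalue shows that the largest eigenvalue of $\rho$ is $1-\nu$ with
$\nu=Q+O(Q^2)$. The other eigenvalues sum to $\nu$, so
$S(\rho)\ge\nu\ln(1/\nu)$. This gives Eq.~\eqref{eq:attack}.

In case (b), since $V$ is minimal in Eq.~\eqref{eq:V}, there is a state $\rho'$
with $q_{\rho'}=q_0$ and $\sH(\rho')<R-(1-\theta)\sqrt V\chi(\rho')$. By the
definition of $R$, $\chi(\rho')>0$. Let $\rho$ be the mixture of $\rho_*$ and
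$\rho'$ with $\chi(\rho)=t:=(1-\theta)\sqrt{2L/m}$. Convexity gives
$R-\sH(\rho)\ge(1-\theta)\sqrt V\,t$. A Taylor expansion gives
$D=\frac{1+\theta}2t^2+O(t^3)$, so $mD=(1-\theta^2+o(1))(1-\theta)L$. This
again gives Eq.~\eqref{eq:attack}.

\emph{Step 3: the attack is accepted too often.} Let $\mu$ be the distribution
of transcripts on $\rho^{\otimes N}$. Only the tests contribute to the ratio
$\mu_0/\mu$, and on $\Omega$ there are fewer than $m$ of them. H\"older's
inequality and Eq.~\eqref{eq:tree} give
\[
\mu_0(\Omega)^{1+\theta}\mu(\Omega)^{-\theta}
\le\sum_{y\in\Omega,\ \mu_0(y)>0}\mu_0(y)^{1+\theta}\mu(y)^{-\theta}
\le e^{\theta mD}.
\]
Hence $\mu(\Omega)\ge\mu_0(\Omega)^{1+1/\theta}e^{\theta L}\eps>4\eps$. The
hypothesis of Lemma~\ref{lem:attack} must therefore fail for $\rho$ and $m'$.
With Eqs.~\eqref{eq:AMGM} and \eqref{eq:attack} and $m'=o(N)$, we obtain
\begin{align*}
NR-\ell&>m'R+(N-m')\big(R-\sH(\rho)\big)-(C_0+1)\sqrt{NL}\\
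&\ge\big((1-\theta)^2-\theta-o(1)\big)\Gamma .
\end{align*}
This bound also holds if $\ell<NR-(1-\theta)\Gamma$. Since $J$ is arbitrary,
the theorem follows.
\end{proof}

\section{Evaluations}

All values in this section are derived by hand from the formulas above.

\subsection{Computing the True Random Bit Rate}

Replace each $p_z$ by $\gamma$ in Eq.~\eqref{eq:explicit}, which can only lower
$b_\lambda$, and maximize over $\lambda$. For $Q\le1-\gamma$ this gives
\[
R\ge r(q_0,Q)\ge r_{\rm CP}+Q\ln\frac1{1-\gamma}
=r_{\rm samp}+Q\ln\frac{2P-1}{1-\gamma}.
\]
For larger $Q$, neither rate in Eq.~\eqref{eq:old} is positive. At $Q=0$ the rate
rises from $\ln(1/\gamma)$ to $H(p)$.

As an example, take $T=3$ and $P=5$. The nonzero position probabilities are
$\frac18,\frac58,\frac18,\frac18$. The noiseless bounds, in bits per signal, are
as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Standard relation \cite{Bae} & $0$\\
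Effective overlap (Theorem~\ref{thm:overlap}) & $\log_2(8/7)\approx0.19$\\
Sampling-based \cite{BK} and Coles--Piani \cite{CP} & $\log_2(8/5)\approx0.68$\\
Optimum (Theorem~\ref{thm:main}) & $3-\frac58\log_25\approx1.55$\\
\hline
\end{tabular}
\end{center}
For the depolarized source $\rho_0=(1-t)\proj w+tI/10$ we have $Q=9t/10$ and
$\sum_zp_zq_0(z)=\frac7{16}(1-t)+\frac t5$. By Corollary~\ref{cor:walk}, $R>0$
exactly when $Q<81/106\approx0.76$. For this walk, $r_{\rm samp}$ is already
negative at $Q=0.08$, and $r_{\rm CP}$ at $Q=0.15$.

\subsection{Computing the Second-Order Term}

For the walk, fix $q_0$ and regard $R$ as a function of $Q$. It is convex and
nonnegative, and it vanishes at $Q=1$, so it is nonincreasing. A state with
noise $Q'$ has $\chi=|Q'-Q|/\sqrt{Q(1-Q)}$. Therefore $V=Q(1-Q)R'_+(Q)^2$, where
$R'_+$ is the right derivative.

Both constants have closed forms when $p$ and $q_0$ are uniform on the $P$ sites
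and $0<Q<1-1/P$:
\[
R=\ln P-h(Q)-Q\ln(P-1),\qquad
V=Q(1-Q)\ln^2\frac{(1-Q)(P-1)}Q .
\]
Eq.~\eqref{eq:explicit} with $e^{\lambda}=(1-Q)(P-1)/Q$ gives this value of $R$
as a lower bound. The state $(1-Q)W_0+Q(\Pi_\cK-W_0)/(P-1)$ attains it.

When the source state is known, the correction to the length is at most of
order $\sqrt{NL}$, by Eq.~\eqref{eq:PA} and Lemma~\ref{lem:moment}.
Theorem~\ref{thm:main} shows that an untrusted source costs more, by a factor of
order $\sqrt{\ln(N/L)}$ without noise and $(N/L)^{1/6}$ with noise. No
refinement of the security proof can remove this cost for the protocols of
Definition~\ref{def:protocol}.

\section{Closing Remarks}

The trivial bound found in \cite{Bae} comes from a vector on which both
measurements are deterministic. No state-independent constant repairs it, and
the effective overlap recovers at most $\ln\frac d{d-1}$. Weighting the outcomes
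gives the optimal length to second order. The optimal protocols use the same
measurements as \cite{BK}. They differ only in how the tests are sampled and in
the acceptance rule, which also reads the raw string.

Three questions remain open. First, Theorem~\ref{thm:main} identifies the
constant as $\eps\to0$, and we do not know it exactly for a fixed $\eps$.
Secondly, the theorem does not cover honest states of deficient rank other than
$\proj w$. Thirdly, the second-order term may change if the seed is charged to
the output, or if the test outcomes stay private and are hashed as well.

\begin{thebibliography}{99}
\bibitem{Deutsch} D. Deutsch, Phys. Rev. Lett. 50, 631 (1983).
\bibitem{MU} H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. 60, 1103 (1988).
\bibitem{KP} M. Krishna and K. R. Parthasarathy, Sankhy\=a A 64, 842 (2002).
\bibitem{Berta} M. Berta, M. Christandl, R. Colbeck, J. M. Renes and R. Renner,
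Nature Physics 6, 659 (2010).
\bibitem{TR} M. Tomamichel and R. Renner, Phys. Rev. Lett. 106, 110506 (2011).
\bibitem{Vallone} G. Vallone, D. Marangon, M. Tomasin and P. Villoresi, Quantum
randomness certified by the uncertainty principle, arXiv:1401.7917.
\bibitem{BK} M. Bae and W. O. Krawec, Semi-source independent quantum walk
random number generation, arXiv:2102.02252.
\bibitem{Bae} M. J. Bae, The trivial bound of entropic uncertainty relations,
arXiv:2208.00242.
\bibitem{TH} M. Tomamichel and E. H\"anggi, The link between entropic
uncertainty and nonlocality, arXiv:1108.5349.
\bibitem{CP} P. J. Coles and M. Piani, Phys. Rev. A 89, 022112 (2014).
\bibitem{DF} F. Dupuis and O. Fawzi, Entropy accumulation with improved
second-order term, arXiv:1805.11652.
\bibitem{ZFK} Y. Zhang, H. Fu and E. Knill, Phys. Rev. Research 2, 013016 (2020).
\bibitem{FKRV} O. Fawzi, J. Kochanowski, C. Rouz\'e and T. Van Himbeeck,
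Additivity and chain rules for quantum entropies via multi-index Schatten norms,
arXiv:2502.01611. This extends an additivity theorem of T. Van Himbeeck and
P. Brown.
\bibitem{AT} A. Arqand and E. Y.-Z. Tan, Marginal-constrained entropy
accumulation theorem, preprint (2025).
\bibitem{TRT} M. S. Tan, B. Regula and M. Tomamichel, Making the most of
leftovers: improved privacy amplification for quantum key distribution,
arXiv:2609.38306.
\bibitem{THay} M. Tomamichel and M. Hayashi, IEEE Trans. Inf. Theory 59, 7693
(2013).
\bibitem{SGC} Y.-C. Shen, L. Gao and H.-C. Cheng, Strong converse for privacy
amplification against quantum side information, arXiv:2202.10263.
\bibitem{KKGW} S. Khatri, E. Kaur, S. Guha and M. M. Wilde, Second-order coding
rates for key distillation in quantum key distribution, arXiv:1910.03883.
\bibitem{Hayashi} M. Hayashi, Phys. Rev. A 105, 042603 (2022).
\bibitem{DJKR} I. Devetak, M. Junge, C. King and M. B. Ruskai, Multiplicativity
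of completely bounded $p$-norms implies a new additivity result,
arXiv:quant-ph/0506196.
\bibitem{Book} M. Tomamichel, \emph{Quantum Information Processing with Finite
Resources} (Springer, 2016).
\bibitem{Dupuis} F. Dupuis, Privacy amplification and decoupling without
smoothing, arXiv:2105.05342.
\bibitem{Araki} H. Araki, Lett. Math. Phys. 19, 167 (1990).
\bibitem{Aud} K. M. R. Audenaert et al., Phys. Rev. Lett. 98, 160501 (2007).
\bibitem{NS} M. Nussbaum and A. Szko{\l}a, Ann. Statist. 37, 1040 (2009).
\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis} (Princeton University
Press, 1970).
\end{thebibliography}

\end{document}
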